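# Loss-tolerant Syndrome Measurements in Linearly Many Rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The best known Shor-style protocols that satisfy the strong fault-tolerant error correction (FTEC) conditions for a general stabilizer code use about $t^2/4$ rounds of syndrome extraction in the worst case to tolerate $t$ faults. We give a protocol that tolerates both Pauli faults and qubit losses and uses at most $2t+1$ rounds, or $t+1+p$ rounds when $p$ Pauli faults occur. It measures only a prescribed set of generators, with at most three extra measurements per loss. Its classical part is a shortest-path computation with $O(t^2)$ calls to a decoder for perfect syndromes.

We then prove lower bounds for every adaptive way of measuring the prescribed generators. In the worst case over codes and generating sets, our number of rounds is optimal for every $p$, and our number of measurements without loss is optimal to within one round. Finally, we consider gadgets that may not pass erasure flags to their successors. For these, we show that the optimal worst-case cost is $t\log_2 t\pm O(t)$ rounds.

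## 1 Introduction

A stabilizer code protects a computation only if its syndrome can be extracted with noisy hardware. In Shor-style syndrome extraction [1], the $r=n-k$ generators are measured one at a time with cat states. The whole round is then repeated, because any outcome may be wrong. To tolerate $t$ faults, Shor's stopping rule needs up to $(t+1)^2$ rounds, and the adaptive rule of Tansuwannont, Pato and Brown [2] needs up to $(t+3)^2/4-1$. Both satisfy the strong FTEC conditions [3], which are the ones used for code concatenation.

Wang and Brun [4] carried the adaptive rule over to the *mixed error model*, in which a qubit loss counts as half of a Pauli fault. Their worst-case number of rounds is that of [2]. To our knowledge, no subquadratic bound has been published for general codes under the strong conditions, with or without loss.

All three protocols wait for a *usable* syndrome string, one that is certain to have been the true syndrome at some moment. The FTEC conditions do not require such a string, so we ask:

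*How many rounds are needed if no usable string has to be identified?*

The answer is $2t+1$. We fit a cheapest fault history to the observed strings and correct the error that this history assigns to its *earliest* trusted round. The history may be wrong. However, the conjectured faults that remain on the data are never more numerous than the real faults that have been removed.

After a loss, the protocol of [4] switches to a canonical generating set adapted to the erased qubits. The weights of the new generators are not controlled, and [4] leaves this issue to future work.

*Can losses be handled without leaving the given generating set?*

They can, at a cost of at most three measurements per loss. One of the three replaces the measurement that the loss spoiled.

Finally, a loss late in the gadget may leave a located error on the output. Such an error has weight $1/2$ only if its location is passed on.

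*What does it cost to return a block with no erasure flags?*

It costs a factor of $\Theta(\log t)$. We prove this with upper and lower bounds that agree in the leading term.

| Protocol | Tolerates loss | Worst-case rounds |
|---|---|---|
| Shor [1] | no | $(t+1)^2$ |
| Tansuwannont–Pato–Brown [2] | no | $(t+3)^2/4-1$ |
| Wang–Brun [4] | yes | $(t+3)^2/4-1$ |
| Protocol 1 (Theorems 5 and 6) | yes | $2t+1$, optimal |
| Protocol 2 (Theorems 7 and 8) | yes, without output flags | $t\log_2t+O(t)$, optimal leading term |

The bound $2t+1$ equals the earlier one for $t\le2$ and is smaller for all $t\ge3$. For $t=10$ it gives 21 rounds instead of 41. (The closing remark of [4] lists values that are smaller by two than those of [2]. We use the bound stated in its text, since the listed value for $t=1$ is one round, which Theorem 6 excludes for general codes.)

Section 2 fixes the model, and Section 3 describes one round of extraction in the presence of loss. Section 4 states the FTEC conditions and constructs the correction operator. Section 5 presents the protocols and the lower bounds. The lower bounds are proved in Appendix A.

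### 1.1 Related work

**Shor-style sequences.** Delfosse and Reichardt [5] shorten measurement sequences for small distances. Delfosse, Reichardt and Svore [6] obtain $O(d\log d)$ measurements for codes of polynomial distance, and Anker and Marvian [7] give explicit compressed sequences. The general constructions of [6, 7] measure products of generators, which can have high weight. They address the weak conditions, in which the input error is small, and they do not treat loss. Their measurement counts are therefore not comparable with ours.

**Space-time decoding.** Decoding $O(d)$ rounds jointly is standard for topological and LDPC codes [8–10]. It is also known that $d$ rounds give weak fault tolerance for any code [6, 7]. We borrow two ideas from this literature. Among sufficiently many rounds one is free of faults, and a minimum-weight history can be compared with the true one by exchanging a piece. Our decoder is closest to that of [6], which applies only the early part of a minimum-weight history. The new points are the exact output bound for arbitrary inputs, the treatment of loss, early stopping, and the reduction to decoding perfect syndromes.

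Zhang and Liu [11] recently determined, up to constant factors, how many rounds bounded-weight checks need under stochastic noise. They also derive lower bounds from histories with identical records. Their recovery criterion is probabilistic and differs from the FTEC conditions.

**Erasure error correction.** The mixed weight comes from Haselgrove and Rohde [12], and the loss detection units come from [13, 14]. The dimension count in Section 3 follows Matsumoto [15] and Wang and Brun [4]. We add only the observation that the required measurements can be drawn from the original generators.

## 2 Preliminaries

### 2.1 Stabilizer codes and decoding with erasures

Fix an $[[n,k,d]]$ qubit stabilizer code with $k\ge1$ and stabilizer group $\mathcal S$. Fix also an integer $t$ with $1\le t\le\lfloor(d-1)/2\rfloor$, and any list $G=(g_1,\dots,g_r)$ of independent generators. Pauli operators are taken modulo phases, so each is its own inverse. The syndrome of $P$ is $\sigma(P)\in\mathbb F_2^r$.

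For a set $R$ of qubits, write

$$|P|_R=|\operatorname{supp}P\setminus R|,\qquad \operatorname{wt}_R(P)=|P|_R+\tfrac12|R|.$$

**Lemma 1** (cf. [12]). *If $\sigma(P)=\sigma(P')$, $\operatorname{wt}_R(P)\le t$ and $\operatorname{wt}_R(P')\le t$, then $PP'\in\mathcal S$.*

*Proof.* The product has zero syndrome and weight at most $|R|+|P|_R+|P'|_R\le2t<d$. ∎

Our only access to a decoder is the following map, which may be a lookup table.

**Definition 1.** Among the Pauli operators $P$ with $\sigma(P)=s$ and $\operatorname{wt}_R(P)\le t$, $\mathsf{Dec}(s,R)$ returns one that minimizes $|P|_R$. It returns $\bot$ if there is none.

### 2.2 Faults, losses and loss detection

As in [4], generators are measured with fault-tolerantly prepared cat states. Each measurement is followed by teleportation-based loss detection on the data qubits involved. We use the following description of these circuits, in which the data are a codeword with a Pauli error $E$.

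1. An undisturbed measurement of $g_j$ returns the $j$-th bit of $\sigma(E)$.
2. A *Pauli fault* multiplies $E$ by an operator of weight at most one. If it occurs during a measurement, it may also flip that outcome.
3. A *loss* affects one data qubit: the lost qubit itself, or the partner of a lost ancilla. It multiplies $E$ by an unknown Pauli operator on that qubit, and all four operators are possible.
4. The affected qubit is *reported*, either by the measurement in which the loss occurs or by the next measurement that acts on that qubit. It is then replaced if necessary. A measurement that reports a loss returns no valid bit.

A loss that has not yet been reported is *pending*. No measurement touches the affected qubit before the report, so we may date the unknown Pauli operator at the time of the report. General inputs and faults reduce to this description by expansion in Pauli operators, as in [3].

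## 3 Erasure error correction with a fixed generating set

During a round we store a subgroup $\mathcal K\subseteq\mathcal S$ of stabilizers whose values are known. The values form a linear map $\lambda:\mathcal K\to\mathbb F_2$.

**Algorithm 1 (one round).** Start with $\mathcal K=\{I\}$. While $\mathcal K\ne\mathcal S$, measure the first $g_j\in G$ that is not in $\mathcal K$, and update as follows.

- If the outcome is valid, adjoin $g_j$ to $\mathcal K$ and extend $\lambda$ by that outcome.
- If a set $L$ of qubits is reported, restrict $\mathcal K$ and $\lambda$ to the elements that act trivially on $L$.

Return the string $(\lambda(g_1),\dots,\lambda(g_r))$ and the set of reported qubits.

We call a round *clean* if no Pauli fault occurs in it, including during idle steps. A clean round may contain losses.

**Lemma 2.** *Algorithm 1 has the following properties.*

1. *A round with $m$ loss reports makes at most $r+3m$ measurements.*
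2. *A clean round returns the syndrome of the data error at its end.*
3. *Every loss that is pending at the start of a round is reported in that round.*

*Proof.* A valid outcome raises $\dim\mathcal K$ by one. A report of $L$ lowers it by at most $2|L|$, since the new group is the kernel of restriction to $L$. Hence there are at most $r+2m$ valid measurements, and there are at most $m$ invalid ones.

In a clean round, $\lambda(h)$ always equals the commutation bit of $h$ with the current error, for every $h\in\mathcal K$. A valid outcome preserves this property. So does a report, because the error changes only on $L$, where the retained elements act trivially. This proves the second claim.

The group $\mathcal K$ always lies in the span of the generators measured so far. By independence, every generator is measured before the round ends. Since $d>1$, every qubit lies in the support of some generator, and the third claim follows. ∎

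## 4 Conditions and corrections for the mixed error model

### 4.1 Strong FTEC conditions

The input is a codeword with $e_{\rm in}$ erased qubits and a Pauli error of weight $p_{\rm in}$ on the other qubits. The erased qubits consist of a known set $R_0$ and possibly some pending losses. During the protocol, $p$ Pauli faults and $e$ new losses occur.

The protocol may *flag* qubits as erased for the next gadget. Let $R_{\rm out}$ consist of the flagged qubits and the qubits with pending losses at the end.

**Definition 2** (after [4]). A protocol is *strongly $t$-fault tolerant* if it has the following two properties.

1. **Recovery (ECRP).** If $p+e/2\le t$, then for every input the output is a codeword with an error $Q$ satisfying $\operatorname{wt}_{R_{\rm out}}(Q)\le p+e/2$.
2. **Correctness (ECCP).** If $p_{\rm in}+p+(e_{\rm in}+e)/2\le t$, this codeword can be taken to be the input codeword.

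The protocol is *flag-free* if it never flags a qubit.

By Lemma 1, the second property implies that ideal decoding gives the same result on the input and the output. Without losses or flags, these are the conditions of [2, 3].

The recovery property in [4] refers to the output after its erasures have been corrected. This may mean that located errors remain as known erasures, or that the gadget must bound the plain Pauli weight. Protocol 1 meets the first reading, and the flag-free Protocol 2 meets the second.

### 4.2 Finding the correction operator

Suppose that $N$ rounds have been performed. Round $i$ returned the string $s_i$ and the reported set $R_i$. Let $E_i$ be the data error at its end. Write

$$R_{ij}=R_{i+1}\cup\dots\cup R_j,\qquad R_{\le j}=R_0\cup\dots\cup R_j,\qquad t_N=\lfloor t-|R_{1N}|/2\rfloor .$$

By Lemma 2, all reports after round 1 come from new losses. Thus $|R_{1N}|\le e$, and $p+e/2\le t$ implies $p\le t_N$. Let $p_N\le p$ be the number of Pauli faults in the first $N$ rounds.

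For $1\le i<j\le N$, define

$$P_{ij}=\mathsf{Dec}(s_i+s_j,R_{ij}),\qquad \ell_{ij}=\max\{\,j-i-1,\ |P_{ij}|_{R_{ij}}\},$$

with $\ell_{ij}=\infty$ if the decoder returns $\bot$. We take a maximum rather than a sum because one fault can both spoil a round and change the data.

**Definition 3.** A *path* is a nonempty sequence of rounds $a=i_1<i_2<\dots<i_m=b$. Its *cost* is

$$(a-1)+\ell_{i_1i_2}+\dots+\ell_{i_{m-1}i_m}+(N-b).$$

A path of minimum cost is *optimal*. At any round $i$ of a path, the cost splits into the *cost before $i$* and the *cost after $i$*.

A path with a single round has finite cost, so optimal paths have finite cost. The cost of any path is at least the number of rounds that it omits.

**Lemma 3.** *Suppose that $p+e/2\le t$, and let $\pi$ be an optimal path.*

1. *The path $\pi$ omits at most $p_N$ rounds.*
2. *Let $i$ be a clean round of $\pi$. Let $p_<$ and $p_>$ count the Pauli faults in the earlier and later rounds. Then the cost of $\pi$ before $i$ is at most $p_<$, and its cost after $i$ is at most $p_>$.*

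*Proof.* If no round is clean, then $p_N\ge N$ and there is nothing to prove. Otherwise let $\pi^*$ be the path of all clean rounds.

Consider consecutive clean rounds $u<v$, with $f$ Pauli faults between them. Every round between them contains a fault, so $v-u-1\le f$. By Lemma 2, $\sigma(E_uE_v)=s_u+s_v$. Moreover $|E_uE_v|_{R_{uv}}\le f$ and $f+|R_{uv}|/2\le t$. The decoder therefore succeeds, and $\ell_{uv}\le f$.

The two end terms in the cost of $\pi^*$ likewise count rounds that contain faults. Hence $\pi^*$ has cost at most $p_N$, which proves the first claim.

The same estimates show that $\pi^*$ has cost at most $p_<$ before $i$ and at most $p_>$ after $i$. Both paths contain $i$, so either half of $\pi$ can be replaced by the corresponding half of $\pi^*$. By optimality, neither replacement lowers the cost. This proves the second claim. ∎

Fix an optimal path with first round $a$ and last round $b$. For rounds $u\le v$ on the path, let $T_{uv}$ be the product of the operators $P_{ij}$ over its steps from $u$ to $v$. Then

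$$\sigma(T_{uv})=s_u+s_v,\qquad |T_{uv}|_{R_{uv}}\le\text{the sum of the }\ell_{ij}\text{ over these steps}.\tag{1}$$

Let $D=\mathsf{Dec}(s_b,R_{\le b})$. If the decoder returns $\bot$, let $D$ be any Pauli operator with syndrome $s_b$. Our correction is

$$C=D\cdot T'_{ab},\tag{2}$$

where $T'_{ab}$ is $T_{ab}$ with its factors on $R_{1N}$ deleted. In words, we decode the last trusted string and then take back the unlocated faults conjectured along the path.

**Theorem 4.** *Suppose that $p+e/2\le t$ and that the optimal path contains more than $t_N$ rounds. Then*

$$E_NC=\Lambda Q,\qquad\text{with }\sigma(\Lambda)=0\text{ and }|Q|_{R_{1N}}\le p_N .$$

*If also $p_{\rm in}+p+(e_{\rm in}+e)/2\le t$, then $\Lambda\in\mathcal S$.*

*Proof.* Since $p\le t_N$, the path contains a clean round $i$. Put

$$\Lambda=E_i\,T_{ib}\,D .$$

Its syndrome is $s_i+(s_i+s_b)+s_b=0$. Using $T_{ab}=T_{ai}T_{ib}$, we obtain

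$$E_N\,D\,T_{ab}=\Lambda\cdot T_{ai}\cdot(E_iE_N).$$

By (1) and Lemma 3, $T_{ai}$ has weight at most $p_<$ outside $R_{1N}$. The operator $E_iE_N$ collects the faults and losses after round $i$, so it has weight at most $p_>$ outside $R_{1N}$. Replacing $T_{ab}$ by $T'_{ab}$ changes only qubits in $R_{1N}$. As $p_<+p_>=p_N$, the first claim follows.

For the second claim, consider $E_iT_{ib}$, which has syndrome $s_b$. Outside $R_{\le b}$, the weight of $E_i$ is at most $p_{\rm in}+p_<$. By (1) and Lemma 3, the weight of $T_{ib}$ there is at most $p_>$. Since $|R_{\le b}|\le e_{\rm in}+e$, we get

$$\operatorname{wt}_{R_{\le b}}(E_iT_{ib})\le t .$$

Thus $\mathsf{Dec}(s_b,R_{\le b})\ne\bot$, and Lemma 1 gives $\Lambda\in\mathcal S$. ∎

The protocol never learns which round $i$ is clean. The factor $T'_{ab}$ in (2) is what makes this harmless. Applying $D$ alone would leave both the real and the conjectured faults after round $i$, for which the argument gives only the bound $2p_>$.

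## 5 Adaptive Shor-style measurements under the mixed error model

### 5.1 A protocol with $2t+1$ rounds

**Protocol 1.** For $N=1,2,\dots$, do the following.

1. Perform round $N$ using Algorithm 1.
2. Compute $P_{iN}$ for all $i<N$, and find an optimal path.
3. If the path contains more than $t_N$ rounds, apply the correction (2), flag $R_{1N}$, and stop.

**Theorem 5.** *For every stabilizer code and every generating set $G$, Protocol 1 is strongly $t$-fault tolerant. If $p+e/2\le t$, it stops after a number $N$ of rounds satisfying*

$$N\le t_{N-1}+1+p\le t+1+p\le 2t+1 .$$

*It makes at most $Nr+3(e_{\rm in}+e)$ measurements, all of them of elements of $G$, and at most $\binom N2+1$ decoder calls.*

*Proof.* By Lemma 3, an optimal path for $N$ rounds contains at least $N-p_N$ of them. Hence

$$\text{if the test in step 3 fails after round }N,\text{ then }N\le t_N+p_N .\tag{3}$$

The protocol therefore stops. It does not stop after round 1, because $t_1=t\ge1$. Applying (3) to the last round before it stops gives the bound on $N$. The number of measurements follows from Lemma 2. There is one decoder call for each pair of rounds and one more for $D$.

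Theorem 4 bounds the output error outside $R_{\rm out}$ by $p_N$. Each Pauli fault in the final correction step adds at most one, so the total is at most $p$. The qubits of $R_{1N}$ and the final pending losses come from distinct new losses, so $|R_{\rm out}|\le e$. This proves ECRP, and the last statement of Theorem 4 gives ECCP. ∎

**Remark.** Since $p\le t_{N-1}$, we also have $N\le2t_{N-1}+1$. Losses thus shorten the worst case, as they do in [4]. An optimal path is found by dynamic programming on at most $2t+1$ vertices. A run that exceeds the bounds of Theorem 5 has left the fault budget and may be rejected.

### 5.2 Lower bounds

A *$G$-protocol* measures one element of $G$ at each step and ends with a Pauli correction. Every choice, including when to stop, may depend on the entire record. The measurements need not be arranged in rounds.

Let $\mu(s)$ be the least weight of a Pauli operator with syndrome $s$. Let $u_j$ be the syndrome that violates only $g_j$. The *covering radius* $\max_s\mu(s)$ does not depend on $G$.

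**Theorem 6.** *Let $0\le p\le t$.*

1. *Suppose that $\mu(u_j)\ge2t+1$. Then every $G$-protocol satisfying ECRP measures $g_j$ at least $t+1+p$ times in some run with no losses and at most $p$ Pauli faults.*
2. *Every code of covering radius at least $2t+2$ has a generating set $G$ with the following property. Every $G$-protocol satisfying ECRP makes at least $(t+p)r$ measurements in some run with no losses and at most $p$ Pauli faults.*

*Proof.* See Appendix A.1. ∎

For the first part, take the toric code of distance $2t+2$ with its usual checks, omitting one plaquette and one vertex check to make them independent. The plaquette opposite the omitted one has $\mu(u_j)=2t+2$. So the bound $t+1+p$ cannot be improved even for checks of weight four.

For the second part, take the toric code of distance $d=2t+1$. Violating $d^2-1$ plaquettes requires at least $(d^2-1)/2\ge2t+2$ errors, so the hypothesis holds. Without losses, Protocol 1 makes at most $(t+1+p)r$ measurements, which is within one round of the lower bound.

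### 5.3 Returning a block without flags

A flagged error costs $1/2$, whereas the same error costs $1$ without its flag. A flag-free protocol can therefore afford to leave half of its losses unresolved. This suggests restarting whenever the number of losses has doubled.

**Protocol 2.** Keep a *base round* $h$, initially $h=1$. After round $N$, let $\alpha$ be the number of loss reports in rounds $2,\dots,h$, and let $\beta$ be the number in rounds $h+1,\dots,N$.

1. If $\beta>\alpha$, set $h=N$.
2. Apply steps 2 and 3 of Protocol 1 to rounds $h,\dots,N$, renumbered from 1, with $R_{\le h-1}$ as the known input erasures. Do not flag any qubit.

**Theorem 7.** *Protocol 2 is strongly $t$-fault tolerant and flag-free. If $p+e/2\le t$, it uses*

$$N\le 1+p+t\bigl(1+\log_2(e+1)\bigr)\le t\log_2t+4t+1$$

*rounds and at most $Nr+3(e_{\rm in}+e)$ measurements.*

*Proof.* A change of base replaces $\alpha$ by $\alpha+\beta\ge2\alpha+1$. Since $\alpha\le e$, there are at most $\log_2(e+1)$ changes.

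Suppose that the base $h$ is kept until round $N'$, when the protocol stops or changes base. The test failed on rounds $h,\dots,N'-1$. By (3), $N'-h$ is at most $t$ plus the number of Pauli faults in those rounds. These ranges of rounds are disjoint for different bases. Summing over the bases gives the first bound on $N$, and the second follows from $p\le t$ and $e+1\le4t$. Lemma 2 gives the number of measurements.

The rounds from the final base onward form a run of Protocol 1. All earlier faults and losses are part of its input, so the hypothesis of ECCP carries over to this run.

The test cannot succeed on a single round, so the base does not change in the last round and $\beta\le\alpha$. Let $\gamma$ be the number of final pending losses, so that $\alpha+\beta+\gamma\le e$. By the proof of Theorem 5, the output error is supported on the pending qubits, at most $\beta$ reported qubits and at most $p$ others. Its mixed weight is therefore at most

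$$p+\beta+\gamma/2\le p+e/2 .$$

Under the hypothesis of ECCP, the underlying codeword is the input codeword. ∎

The logarithm cannot be removed, and its coefficient cannot be lowered.

**Theorem 8.** *For every $t\ge16$ there are a code of distance $2t+1$ and a generating set $G$ with the following property. Every flag-free $G$-protocol satisfying ECRP makes at least*

$$(t\log_2t-4t)\,r$$

*measurements in some run with no Pauli faults and fewer than $2t$ losses.*

*Proof.* See Appendix A.2. ∎

## 6 Discussion and future directions

For a prescribed generating set, Theorems 5–8 determine the worst-case duration of strong FTEC under loss. It is exactly $2t+1$ rounds when erasure flags can be passed on, and it is $t\log_2t\pm O(t)$ rounds when they cannot. Several questions remain.

**Particular generating sets.** The lower bounds concern the worst case over codes and generators. Specially chosen checks can need far fewer repetitions, as in single-shot error correction [16]. The generators in the second part of Theorem 6 may have high weight, and the codes in Theorem 8 are very long and not LDPC. We do not know whether flag-free correction needs the logarithm for LDPC codes.

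**The last round.** The bounds on the total number of measurements without loss are $2tr$ and $(2t+1)r$. We have not closed this gap.

**Decoders and noise models.** Our proof uses a minimum-weight decoder within the correction radius, together with reliable loss detection. It would be useful to know what survives with approximate decoders or missed reports. We have not studied thresholds or average running times under stochastic noise.

## Appendix A Proofs

ECRP must hold in every run. We may therefore fix any random choices and treat the protocol as deterministic. If it fails to stop in some run within the fault budget, we count that run as infinitely long.

### A.1 Proof of Theorem 6

Consider two runs without losses that have $p_1,p_2\le t$ Pauli faults and the same complete record. Let $x_1,x_2$ be their syndromes just before the correction. They receive the same correction and the same flagged set $R$. By ECRP, their output errors satisfy $\operatorname{wt}_R(Q_1)\le p_1$ and $\operatorname{wt}_R(Q_2)\le p_2$. The product $Q_1Q_2$ has syndrome $x_1+x_2$, so

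$$\mu(x_1+x_2)\le|R|+|Q_1|_R+|Q_2|_R\le p_1+p_2\le2t .\tag{4}$$

**Part 1.** Start from a codeword and flip the first $p$ outcomes of $g_j$. Suppose that the protocol stops after measuring $g_j$ at most $t+p$ times. The same record arises from an input with syndrome $u_j$ if we instead flip the remaining outcomes of $g_j$, of which there are at most $t$. Then (4) gives $\mu(u_j)\le2t$, a contradiction.

**Part 2.** Choose a syndrome $v$ with $\mu(v)\ge2t+2$. The syndromes of single-qubit errors span the syndrome space. We can therefore choose single-qubit Pauli operators $P_2,\dots,P_r$ such that $v,\sigma(P_2),\dots,\sigma(P_r)$ is a basis.

Put $P_1=I$ and $u_j=v+\sigma(P_j)$. The $u_j$ also form a basis. Let $G$ be the dual basis of $\mathcal S$, so that $u_j$ violates only $g_j$. For all $j$ and $l$,

$$\mu(u_j)\ge2t+1,\qquad \sigma(P_jP_l)=u_j+u_l .$$

By the proof of Part 1 with $p=0$, the fault-free run on a codeword measures every generator at least $t+1$ times. This settles $p\le1$, so assume $2\le p\le t$.

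Let $g_j$ be the last generator to receive its $(t+1)$-th measurement in that run, and let this happen at step $\tau$. Consider the record in which all outcomes before step $\tau$ are 0, while from step $\tau$ on $g_j$ reads 1 and all other generators read 0. Let $m_l$ be the number of measurements of $g_l$ from step $\tau$ on. This record is produced by each of the following runs.

- **Run $A$.** The input has syndrome $u_j$, and the first $t$ outcomes of $g_j$ are flipped. There are $t$ faults, and the final syndrome is $u_j$.
- **Run $B_j$.** The input is a codeword, and the outcomes of $g_j$ are flipped from step $\tau$ on. There are $m_j$ faults, and the final syndrome is $0$.
- **Run $B_l$, for $l\ne j$.** The input is a codeword, the error $P_jP_l$ occurs just before step $\tau$, and all later outcomes of $g_l$ are flipped. There are at most $m_l+2$ faults, and the final syndrome is $u_j+u_l$.

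The final syndromes of $A$ and $B_l$ differ by $u_l$ for every $l$, including $l=j$. By (4), each $B_l$ must have more than $t$ faults. Hence $m_j\ge t+1$, and $m_l\ge t-1$ for $l\ne j$.

There is thus a first step $\tau'$ by which, counting from step $\tau$, $g_j$ has been measured at least $p$ times and every other generator at least $p-1$ times. By then every generator has been measured at least $t+p$ times in total.

Let $g_l$ be the generator measured at step $\tau'$. Before that step, run $B_l$ has used $p-1$ faults if $l=j$, and at most $(p-2)+2=p$ faults otherwise. Follow $B_l$ up to that point and introduce no further faults. The protocol still performs step $\tau'$, so this run has at least $(t+p)r$ measurements. ∎

### A.2 Proof of Theorem 8

We construct a code in which any pattern of $X$ errors left by a batch of losses can be hidden for almost one round per Pauli fault, whatever the measurement order. Throughout, $t$ is fixed and $m$ is a large multiple of $t$. Constants in $O(\cdot)$ may depend on $t$.

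**Step 1. A labelled forest.** Put $J=\lceil\log_2t\rceil$ and $\kappa=2t+2$. Let $B$ be the disjoint union of sets $B_0,\dots,B_{J-1}$ with $|B_j|=2^j$. Then $2^j<t$ for each $j$, and $|B|<2t$.

For every $L\subseteq B$, take a rooted tree of depth $t$ in which each non-leaf has $2t^\kappa m$ children. Let $V$ be the set of all non-root nodes, so that $|V|=O(m^t)$. Give each $v\in V$ a list of $\kappa$ independent uniform indices from $[m]$. Let $x_v\in\mathbb F_2^m$ be the sum of the corresponding unit vectors.

For large $m$, the following two properties hold with positive probability.

(i) For every non-leaf and every $U\subseteq[m]$ with $|U|\ge m/t$, some child has all its indices in $U$.

(ii) For every nonempty $V'\subseteq V$ with $|V'|\le6t$, the sum $\sum_{v\in V'}x_v$ is nonzero.

Indeed, (i) fails with probability at most

$$O(m^t)\,2^m(1-t^{-\kappa})^{2t^\kappa m}\le O(m^t)\,2^me^{-2m}=o(1).$$

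For (ii), the labels of $h$ distinct nodes can sum to zero only if their $h\kappa$ indices take at most $h\kappa/2$ values. This has probability $O(m^{-h\kappa/2})$. There are $O(m^{th})$ sets of $h$ nodes, so (ii) fails with probability $\sum_{h=1}^{6t}O(m^{-h})=o(1)$. Fix labels that satisfy both properties.

**Step 2. The code.** The qubits are $B\sqcup V$. The $Z$-type checks are $m$ *bulk* checks and one *tag* check for each element of $B$. We specify the columns of their check matrix $H$.

- The column of $q\in B$ is 1 on every bulk check and on the tag of $q$, and is 0 elsewhere.
- Extend each $x_v$ by zeros on the tags. Label the root of tree $L$ by $y_L$, the sum of the columns of $L$. The column of $v\in V$ is the sum of the labels of $v$ and its parent.

Consequently, $X$ errors on $L$ and on the nodes of a path from the root of tree $L$ down to $v$ have syndrome $x_v$.

We claim that no nonempty set of at most $3t$ columns sums to zero. Such a sum has the form $y_{L'}+\sum_{v\in V'}x_v$. Here $L'\subseteq B$, and $V'$ consists of the at most $6t$ non-root nodes whose labels occur an odd number of times. If the sum vanishes, the tags force $L'=\emptyset$, and then (ii) forces $V'=\emptyset$.

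If the set of columns contained a node of $V$, the label of a deepest such node would occur exactly once, contradicting $V'=\emptyset$. So the set lies in $B$. It then equals $L'$ and is empty, which proves the claim.

For the $X$-type checks, choose independent uniform vectors from $\ker H$. A $Z$ error outside the row space of $H$ violates each of them with probability $1/2$. There are $m^{O(1)}$ errors of weight at most $2t$, so $O(\log m)$ checks suffice to detect every such $Z$ error that is not a stabilizer.

Finally, adjoin a fixed code of distance $2t+1$ on separate qubits. The resulting code has distance $2t+1$ and $m+O(\log m)$ listed checks. Let $G$ be a maximal independent sublist. We prove the bound for protocols that may use the whole list, which includes all $G$-protocols.

Put $W=m-m/t-t$. For large $m$ we have $W\ge(1-2/t)r$.

**Step 3. The reference run.** Start from a codeword, introduce no Pauli faults, and let every loss act as the identity and be reported immediately. All valid outcomes are then 0.

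The protocol must measure a bulk check at least once. Otherwise it could not distinguish a codeword from the input error $X_v$, where $v$ is a child of the root of tree $\emptyset$. That error has the nonzero syndrome $x_v$, and ECRP requires both outputs to be codewords.

Let $B_0$ be lost during the first bulk measurement. After the loss of $B_j$, wait for $(t-2^j)W$ further bulk measurements, and let $B_{j+1}$ be lost during the next one, provided $j<J-1$. These losses are allowed because every bulk check acts on all of $B$.

We claim that, after the loss of $B_j$, the protocol performs more than $(t-2^j)W$ bulk measurements.

**Step 4. Hiding a batch.** Suppose instead that it stops after at most that many, with correction $C$. Put $\ell=t-2^j$. The number of losses is $e=2^{j+1}-1$, so

$$e/2<2^j,\qquad \ell+e/2<t .$$

By flag-free ECRP, $C$ has the same syndrome as some Pauli operator of weight at most $e/2$. Let $A\subseteq B\sqcup V$ be the set on which that operator has an $X$ component. Put $L=B_j\setminus A$.

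Divide the measurements after the loss of $B_j$ into $\ell$ consecutive windows, possibly empty, each containing at most $W$ bulk measurements. For window $h$, form $U_h\subseteq[m]$ by taking the bulk checks not measured in that window and removing the first index of every node in $A\cap V$. Since $|A|<t$, we have $|U_h|\ge m-W-t=m/t$.

By (i), tree $L$ has a downward path $v_1,\dots,v_\ell$ that starts at a child of the root and has all indices of $v_h$ in $U_h$. By the choice of $U_h$, none of these nodes belongs to $A$.

Now consider a second run. It agrees with the reference run until the loss of $B_j$, which this time leaves $X$ errors on $L$. At the start of window $h$, a Pauli fault applies $X_{v_h}$. During that window the syndrome is $x_{v_h}$, which is supported on bulk checks that the window does not measure. All valid outcomes are again 0, so the protocol applies the same correction $C$.

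This run has $\ell$ Pauli faults and $e$ losses, so it is within the budget. By ECRP, its output syndrome is that of an operator of weight at most $\ell+e/2$. Let $A'\subseteq B\sqcup V$ be the set on which that operator has an $X$ component. Then $A'$ has the same column sum in $H$ as the disjoint union

$$A''=A\sqcup L\sqcup\{v_1,\dots,v_\ell\}.$$

Moreover,

$$|A'|+|A''|\le(\ell+e/2)+(e/2+2^j+\ell)<3t .$$

Step 2 therefore gives $A'=A''$. But $A''$ contains all of $B_j$ and all $\ell$ path nodes, so

$$|A'|\ge2^j+\ell>e/2+\ell .$$

This contradiction proves the claim of Step 3.

**Step 5. Counting.** The reference run has no Pauli faults and $2^J-1<2t$ losses. Its number of measurements is at least

$$W\sum_{j=0}^{J-1}(t-2^j)\ \ge\ \Bigl(1-\frac2t\Bigr)r\,(t\log_2t-2t)\ \ge\ (t\log_2t-4t)\,r .$$

This proves the theorem. ∎
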